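\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\ev}[2]{\langle #1|#2|#1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\title{The exact communication rate of approximate\\ Quantum Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumeler and Broadbent proved that single-server Quantum Private Information Retrieval (QPIR) on an $n$-bit database needs linear communication against specious servers, provided that the error~$\delta$ and the privacy loss~$\varepsilon$ are small enough. We determine the optimal communication for all $\delta$ and~$\varepsilon$. It is $R(\delta,\varepsilon)n\pm O(\log n)$ for an explicit function~$R$, and prior entanglement halves the rate. In particular $R(0,\varepsilon)=1-2\varepsilon$ for $\varepsilon\le\frac12$, and the communication drops from linear to $O(\log n)$ exactly at $\varepsilon=t(\delta):=\frac12-\sqrt{\delta(1-\delta)}$. If instead the server may learn $b\le t(\delta)\log n$ bits of mutual information about the index, the optimal communication is $\Theta((b+1)\,n/2^{b/t(\delta)})$. This sharpens the $n/2^{O(b)}$ trade-off of Jain, Radhakrishnan, and Sen to within a constant factor. The lower bounds hold for any number of rounds and assume privacy only against a purified server at the end of the protocol. The matching protocols have two messages and are private against every server.
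\end{abstract}

\section{Introduction}

In \emph{Private Information Retrieval}~\cite{CKGS98}, a server holds a database $x\in\{0,1\}^n$, and a client wants the bit $x_i$ without disclosing~$i$. With one server, perfect correctness and perfect privacy, she can do no better than to download all $n$ bits. Nayak~\cite{Nay99} showed that this remains true for Quantum Private Information Retrieval (QPIR).

How much can she save by accepting an error probability~$\delta$ and a privacy loss~$\varepsilon$ in trace distance? Baumeler and Broadbent~\cite{BB15} proved that the communication is at least
\begin{equation}\label{eq:BB}
\Bigl(1-h\bigl(\delta+2\sqrt{\varepsilon(1-\varepsilon)}\bigr)\Bigr)n
\end{equation}
qubits, where $h$ is the binary entropy and its argument is at most~$\frac12$. This bound decays quickly. For $\delta=0$ it is about $0.28n$ at $\varepsilon=0.01$, and it reaches zero at $\varepsilon\approx0.067$.

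\paragraph{Main result.}
We find the optimal communication for all fixed $\delta$ and $\varepsilon$, up to an additive $O(\log n)$, with and without prior entanglement (Theorem~\ref{thm:rate}). In the example above the correct answer is $0.98n$, and the communication stays linear for every $\varepsilon<\frac12$. We also find the optimal communication, up to a factor depending only on~$\delta$, when privacy is measured by mutual information (Theorem~\ref{thm:info}).

\paragraph{Related Work.}
Aharonov, Brakerski, Chung, Green, Lai, and Sattath~\cite{ABC19} showed that, for sufficiently small $\delta$ and~$\varepsilon$, the server must send roughly $n/2$ qubits even with prior entanglement. Their bound has recently been applied to protocols with random oracles~\cite{HPY26}. Theorem~\ref{thm:rate} gives the optimal rate in their setting for all $\delta$ and~$\varepsilon$.

Jain, Radhakrishnan, and Sen~\cite{JRS09} showed that if the client leaks $b$ bits of mutual information, then the server leaks, and hence sends, $n/2^{O(b)}$. Revealing $b$ bits of the index gives a protocol of cost about $n/2^b$. Theorem~\ref{thm:info} shows that for $\delta=0$ the optimum is $\Theta((b+1)n/4^b)$, so it improves both sides.

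Sublinear protocols are known~\cite{Gall12,KLGR16} when the server is confined to a classical database; see~\cite{ABC19} for that model. Classical single-server trade-offs between rate, distortion and leakage are studied in~\cite{LKR20,YLRK21}.

\subsection{Two ways to save communication}

The first way spends only correctness. The server sends a random access encoding of the database, which takes about $(1-h(\delta))n$ bits~\cite{ANTV02}.

The second way spends privacy. The client sends a superposition of a blank query and the query~$i$, and the server returns it with the phase $(-1)^{x_i}$ on the second branch. Superposed queries of this kind are due to Giovannetti, Lloyd, and Maccone~\cite{GLM08}, and the phase version to Olejnik~\cite{Ole11}. They cost $O(\log n)$ qubits, and the weight of the second branch trades privacy against error.

Theorem~\ref{thm:rate} says that it is optimal to use the first method on a random part of the database and the second on the rest.

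\subsection{The lower bound}

As in~\cite{Nay99,JRS09,BB15}, we run a purified server on a superposition of all databases. The proof of~\eqref{eq:BB} then uses Uhlmann's theorem to let the client move from one index to another. This converts trace distance to fidelity and back, which is the origin of the square root in~\eqref{eq:BB}.

We stay on the server's side. Correctness forces a certain bounded observable to have a large expectation in the server's state. Replacing that state by the simulated one changes the expectation by an amount linear in~$\varepsilon$. The main new step, Lemma~\ref{lem:ensemble}, chooses the observable so that the simulated state splits into pure states of just two kinds. This reduces the problem to two scalar inequalities, whose equality cases are the two methods above.

\section{Formal Model and Security Definitions}

We use the model of~\cite{BB15}, with prior entanglement added as in~\cite{ABC19}.

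\subsection{Notation}

Hilbert spaces are finite-dimensional, and $\log$ is to base two. The trace distance is $\Delta(\rho,\sigma)=\frac12\norm{\rho-\sigma}_1$. The von Neumann entropy $H$ and the binary entropy $h$ are in bits, whereas the relative entropy $D(\rho\|\sigma)=\tr\rho(\ln\rho-\ln\sigma)$ is in nats. A \emph{reflection} is a Hermitian unitary, and $A_+$ is the positive part of a Hermitian operator~$A$. The function
\[
t(u):=\tfrac12-\sqrt{u(1-u)}\qquad(0\le u\le\tfrac12)
\]
is decreasing and convex, and satisfies $t(t(u))=u$.

\subsection{Protocols and adversaries}

The server and the client have input spaces $\mathcal A_0$ and $\mathcal B_0$, which may be entangled with a reference system~$\mathcal R$. They take turns, for a fixed number of steps, applying a quantum operation to their own registers and sending a message register. The \emph{download} $c_A$ is the sum of $\log\dim$ over the server's messages. The \emph{upload} $c_B$ is the same sum for the client. The \emph{communication} is $c_A+c_B$. In a protocol \emph{with prior entanglement}, the parties also start with a shared state independent of the inputs.

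An \emph{adversary} replaces the server's operations by others with the same message registers. It is \emph{$\gamma$-specious}~\cite{DNS10} if, after each step, some operation on its registers brings the global state within trace distance $\gamma$ of the honest one, for all inputs. A \emph{purified} party replaces each honest operation by an isometric dilation and keeps the extra output. A purified server is $0$-specious, since it can discard that output.

\subsection{Definitions for QPIR}

\begin{definition}[correctness]
A protocol is \emph{$(1-\delta)$-correct} if for each $i\in\{1,\dots,n\}$ the client has a final measurement that, for every $x\in\{0,1\}^n$, returns $x_i$ with probability at least $1-\delta$ on input $\ket x\ket i$.
\end{definition}

The \emph{view} of an adversary is the joint state of its memory, any message in transit, and~$\mathcal R$.

\begin{definition}[privacy]
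A protocol is \emph{$(1-\varepsilon)$-private} against an adversary if for each step there is a quantum operation $\mathscr S$ on $\mathcal A_0$ such that, for every input state $\rho_{\rm in}$, the view after that step is within trace distance $\varepsilon$ of $(\mathscr S\otimes\mathrm{id}_{\mathcal R})(\tr_{\mathcal B_0}\rho_{\rm in})$. It is \emph{ultimately} $(1-\varepsilon)$-private if this holds after the last step.
\end{definition}

\begin{definition}[leakage]
A protocol \emph{leaks at most $b$ bits} to an adversary if the following holds. For every input on $\mathcal A_0\otimes\mathcal R$ and an independent uniformly random index, the mutual information between the index and the final view is at most~$b$ bits.
\end{definition}

Privacy against all adversaries implies privacy against $\gamma$-specious ones, which in turn implies ultimate privacy against purified servers.

\section{Tools}

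Sections~\ref{sec:entropy}--\ref{sec:blocks} collect known facts in the form we need. Sections~\ref{sec:rate}--\ref{sec:relent} contain the new ingredients.

\subsection{Entropy and fidelity}\label{sec:entropy}

Besides data processing, joint convexity of $D$, and strong subadditivity, we use two published results.

\begin{lemma}[Fuchs and Caves~\cite{FC95}]\label{lem:FC}
For operators $A,B\ge0$ there is an orthonormal basis $\{e_y\}$ with
$\sum_y\sqrt{\ev{e_y}{A}\ev{e_y}{B}}=\norm{A^{1/2}B^{1/2}}_1$.
\end{lemma}

\begin{lemma}[Frenkel~\cite{Fre23}, in the form of~\cite{HT24}]\label{lem:frenkel}
For states $\rho$ and $\sigma$,
\[
D(\rho\|\sigma)=\int_1^\infty\Bigl(\frac{\tr(\rho-\gamma\sigma)_+}{\gamma}+\frac{\tr(\sigma-\gamma\rho)_+}{\gamma^2}\Bigr)d\gamma .
\]
\end{lemma}

Let $Z$ be a reflection. We use two measures of what the holder of a purification knows about the outcome of measuring~$Z$. The first is
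\[
J_Z(\sigma):=\ln2-D\bigl(\sigma\,\big\|\,\tfrac12(\sigma+Z\sigma Z)\bigr).
\]
By joint convexity, $J_Z$ is concave. For a unit vector $v$ we have
\begin{equation}\label{eq:pure}
J_Z(\proj v)=\psi(\ev vZ),\qquad\text{where}\quad\psi(z):=\Bigl(1-h\bigl(\tfrac{1-z}2\bigr)\Bigr)\ln2 .
\end{equation}

For the second, we say that a state $\rho$ \emph{admits bias $\beta$} for $Z$ if $\rho=\rho^0+\rho^1$ with $\rho^0,\rho^1\ge0$ and $\tr Z(\rho^0-\rho^1)=\beta$. In that case
\begin{equation}\label{eq:disturb}
\Delta(\rho,Z\rho Z)\le\sqrt{1-\beta^2}.
\end{equation}
Indeed, let $\varphi_0,\varphi_1$ purify $\rho^0,\rho^1$. Then $\varphi_0\otimes\ket0+\varphi_1\otimes\ket1$ and $Z\varphi_0\otimes\ket0-Z\varphi_1\otimes\ket1$ purify $\rho$ and $Z\rho Z$, and their inner product is~$\beta$.

\subsection{Superposed databases}\label{sec:super}

Fix a protocol, and put
\begin{equation}\label{eq:m}
m:=\begin{cases}\min\{2c_A,\;c_A+c_B\}&\text{without prior entanglement,}\\ 2c_A&\text{with prior entanglement.}\end{cases}
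\end{equation}
Run a purified server on the input $2^{-n/2}\sum_x\ket x_{\mathcal R}\ket x_{\mathcal A_0}$. Let $\rho_i$ be its final view when the index is~$i$, let $\mathcal H$ be the space of this view, and put $\bar\rho=\frac1n\sum_i\rho_i$. On $\mathcal H$ define
\[
\Pi_x=\proj x_{\mathcal R}\otimes\id,\qquad Z_i=\sum_x(-1)^{x_i}\Pi_x .
\]
The next lemma is the entropy argument behind Nayak's bound~\cite{Nay99}.

\begin{lemma}\label{lem:sum}
Let $\sigma=MM^\dagger$ be a state on $\mathcal H$, where $M:\mathcal C\to\mathcal H$ is linear. If $M^\dagger\Pi_xM\le2^{-n}\Lambda$ for all~$x$, then $\sum_iJ_{Z_i}(\sigma)\le\ln\tr\Lambda$.
\end{lemma}

\begin{proof}
Take the purification $\sum_kM\ket k\otimes\ket k_{\mathcal C}$ and measure $\{\Pi_x\}$, with outcome~$X$. The state of $X\mathcal C$ is $\sum_x\proj x\otimes(M^\dagger\Pi_xM)^{\mathsf T}\le\id\otimes2^{-n}\Lambda^{\mathsf T}$. Conditional entropy is at least conditional min-entropy, so $H(X|\mathcal C)\ge n-\log\tr\Lambda$. Strong subadditivity gives $\sum_iH(X_i|\mathcal C)\ge H(X|\mathcal C)$.

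It remains to check that $J_{Z_i}(\sigma)=(1-H(X_i|\mathcal C))\ln2$, an identity from~\cite{Col12}. Copy the $i$-th bit of $\mathcal R$ coherently into a new qubit. The global state stays pure, and its marginal on $\mathcal H$ is $\sigma_i=\frac12(\sigma+Z_i\sigma Z_i)$. Hence $H(X_i|\mathcal C)=H(\sigma_i)-H(\sigma)$. This equals $D(\sigma\|\sigma_i)/\ln2$, because $\sigma_i$ commutes with~$Z_i$.
\end{proof}

The following bound on what the client receives goes back to Kremer~\cite{Kre95} and to Nayak and Salzman~\cite{NS06}. A min-entropy version is used in~\cite{ABC19}.

\begin{lemma}\label{lem:comm}
There are $M$ and $\Lambda\ge0$ such that $\bar\rho=MM^\dagger$, $\tr\Lambda\le2^m$, and $M^\dagger\Pi_xM\le2^{-n}\Lambda$ for all~$x$.
\end{lemma}

\begin{proof}
Purify the client, and give her a purification of any shared state. Let her prepare $n^{-1/2}\sum_i\ket i\ket i$, keep one half, and use the other as her input. The final global state is then a purification $\sum_kM\ket k\otimes\ket k$ of $\bar\rho$, and $(M^\dagger\Pi_xM)^{\mathsf T}=2^{-n}\tau_x$, where $\tau_x$ is her final state on database~$x$. So it suffices to find one operator of trace at most $2^m$ that dominates every~$\tau_x$.

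We maintain such a dominating operator through the protocol. At the start her state does not depend on~$x$, and we take that state. When she applies an operation or sends a register away, we apply the same trace-preserving map to the operator. The server's operations do not change her state. When she receives a register $\mathcal X$ of dimension~$d$, we use $\omega_{\mathcal{CX}}\le d\,\omega_{\mathcal C}\otimes\id_{\mathcal X}$. This holds because the average of the $d^2$ conjugates of $\omega_{\mathcal{CX}}$ by Weyl operators on $\mathcal X$ is $\omega_{\mathcal C}\otimes\id/d$. The trace grows by a factor~$d^2$, so it ends at $2^{2c_A}$.

Without prior entanglement we can instead maintain a subspace, independent of~$x$, that supports her state. It starts with dimension one. Her isometries preserve the dimension, and receiving or sending a register of dimension $d$ multiplies it by at most~$d$. The projector onto the final subspace dominates every $\tau_x$ and has trace at most $2^{c_A+c_B}$.
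\end{proof}

\subsection{Random access encodings and phase queries}\label{sec:blocks}

\begin{lemma}[Ambainis, Nayak, Ta-Shma, and Vazirani~\cite{ANTV02}]\label{lem:rac}
For $0\le\eta\le\frac12$ there is a randomized classical encoding of $k$ bits into $(1-h(\eta))k+O(\log k)$ bits from which any given bit of any string can be decoded with error at most~$\eta$.
\end{lemma}

Let $U\subseteq\{1,\dots,n\}\setminus\{i\}$ and $0\le u\le\frac12$. In a \emph{phase query} with weight $u$ and mask~$U$, the client prepares
\[
\sqrt{1-u}\,\ket0\ket U+\sqrt u\,\ket1\ket{U\cup\{i\}}
\]
and sends the second register. The server applies $\ket V\mapsto(-1)^{\sum_{j\in V}x_j}\ket V$ and returns it. After uncomputing that register, she holds $\sqrt{1-u}\ket0+(-1)^{x_i}\sqrt u\ket1$ up to a global phase. A measurement in the Hadamard basis gives $x_i$ with error $\frac12(\sqrt{1-u}-\sqrt u)^2=t(u)$. The register she sends is in a classical state: it is $U$ with probability $1-u$, and $U\cup\{i\}$ with probability~$u$. The query of~\cite{Ole11} corresponds to $U=\emptyset$ and $u=\frac12$.

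\subsection{The rate function}\label{sec:rate}

\begin{definition}[rate function]\label{def:R}
For $0\le\delta\le\frac12$ and $\varepsilon\ge0$, let $R(\delta,\varepsilon)$ be the minimum of $(1-w)(1-h(\eta))$ over all $w\in[0,1]$ and $\eta,u\in[0,\frac12]$ with
\[
(1-w)\eta+w\,t(u)\le\delta\qquad\text{and}\qquad wu\le\varepsilon .
\]
\end{definition}

Here $w$ is the fraction of the database left to phase queries. To give a dual formula, we define for $\mu>0$
\[
a_\mu=\ln\cosh\mu,\qquad q_\mu=\frac{a_\mu}\mu,\qquad\lambda_\mu=\mu\Bigl(\frac1{q_\mu}-q_\mu\Bigr),\qquad u_\mu=\frac{q_\mu^2}{1+q_\mu^2}.
\]
Since $\ln\cosh$ is strictly convex and vanishes at zero, $q_\mu$ is increasing. It runs from $0$ to~$1$, so $u_\mu$ increases from $0$ to~$\frac12$.

\begin{lemma}[scalar inequalities]\label{lem:scalar}
Let $\phi(u)=\psi\bigl(2\sqrt{u(1-u)}\bigr)=(1-h(t(u)))\ln2$. For $\mu>0$, $|z|\le1$ and $0\le u\le\frac12$:
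\begin{enumerate}
\item[(a)] $\mu|z|\le a_\mu+\psi(z)$, with equality at $z=\tanh\mu$;
\item[(b)] $2\mu\sqrt{u(1-u)}\le a_\mu+\lambda_\mu u$, with equality at $u=u_\mu$;
\item[(c)] $2u\ln2\le\phi(u)\le2u$;
\item[(d)] $\lambda_\mu u\le\phi(u)$ if $u\le u_\mu$. In particular $\lambda_\mu\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi$ is even and $\psi'=\artanh$. So $\mu z-\psi(z)$ is largest at $z=\tanh\mu$, where it equals $a_\mu$. This is~(a). Part~(b) is the inequality of arithmetic and geometric means applied to $a_\mu+\lambda_\mu u=\mu\bigl((1-u)q_\mu+u/q_\mu\bigr)$.

Write $2\sqrt{u(1-u)}=\tanh r$. Then $r$ increases with $u$, and $\phi'(u)=2r/\sinh r$, which decreases from~$2$. So $\phi$ is concave, with $\phi(0)=0$ and $\phi(\frac12)=\ln2$, and (c) follows. The inequality in~(d) holds at $u=0$. It holds at $u=u_\mu$ by~(a) and the equality in~(b). By concavity it holds in between, and then (c) gives $\lambda_\mu\le2$.
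\end{proof}

\begin{lemma}[dual formula]\label{lem:dual}
Put $R_\mu(\delta,\varepsilon)=\bigl(\mu(1-2\delta)-a_\mu-\lambda_\mu\varepsilon\bigr)/\ln2$. Then
\[
R(\delta,\varepsilon)=\max\Bigl\{0,\ \sup_{\mu>0}R_\mu(\delta,\varepsilon)\Bigr\}.
\]
If $\varepsilon\ge t(\delta)$, then $R(\delta,\varepsilon)=0$. If $\varepsilon\le t(\delta)$, then
\begin{equation}\label{eq:simple}
R(\delta,\varepsilon)\ge2\bigl(t(\delta)-\varepsilon\bigr)\qquad\text{and}\qquad R(\delta,\varepsilon)\ge1-h\bigl(\delta+\sqrt{\varepsilon(1-\varepsilon)}\bigr),
\end{equation}
and the first inequality is an equality for $\delta=0$.
\end{lemma}

\begin{proof}
For any feasible $(w,\eta,u)$, Lemma~\ref{lem:scalar}(a),(b) give
\begin{equation}\label{eq:weak}
\begin{aligned}
(1-w)\psi(1-2\eta)&\ge(1-w)\bigl[\mu(1-2\eta)-a_\mu\bigr]+w\bigl[\mu(1-2t(u))-a_\mu-\lambda_\mu u\bigr]\\
&\ge R_\mu(\delta,\varepsilon)\ln2 .
\end{aligned}
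\end{equation}
Thus $R\ge R_\mu$, and clearly $R\ge0$. For the converse we exhibit feasible triples. If $\varepsilon\ge t(\delta)$, then $w=1$ and $u=t(\delta)$ give $R=0$. If $\varepsilon<t(\delta)$, there are three cases.

If $\delta=0$, the triple $(2\varepsilon,0,\frac12)$ has value $1-2\varepsilon$. This is $\lim_{\mu\to\infty}R_\mu$, because $\mu-a_\mu\to\ln2$ and $\lambda_\mu\to2\ln2$.

If $\delta>0$ and $\varepsilon=0$, take $w=0$ and $\eta=\delta$. Then~\eqref{eq:weak} is tight for $\tanh\mu=1-2\delta$.

If $\delta,\varepsilon>0$, consider the triples $\bigl(\varepsilon/u_\mu,\ \frac12(1-\tanh\mu),\ u_\mu\bigr)$ for those $\mu$ with $u_\mu\ge\varepsilon$. The error $(1-w)\eta+w\,t(u)$ is continuous in~$\mu$. It equals $t(\varepsilon)>\delta$ when $u_\mu=\varepsilon$, and it tends to $0$ as $\mu\to\infty$. So it equals $\delta$ for some~$\mu$, and for this $\mu$ both inequalities in~\eqref{eq:weak} are tight.

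To prove~\eqref{eq:simple}, take a feasible triple. Lemma~\ref{lem:scalar}(c) gives $1-h(\eta)\ge2t(\eta)$. As $t$ is convex and decreasing,
\[
(1-w)(1-h(\eta))+2\varepsilon\ge2\bigl[(1-w)t(\eta)+w\,t(t(u))\bigr]\ge2t(\delta).
\]
Finally, concavity of $h$ gives $(1-w)(1-h(\eta))\ge1-h\bigl((1-w)\eta+\frac w2\bigr)$, and
\[
(1-w)\eta+\tfrac w2\le\delta+w\sqrt{u(1-u)}\le\delta+\sqrt{wu(1-wu)}\le\delta+\sqrt{\varepsilon(1-\varepsilon)}\le\tfrac12 .\qedhere
\]
\end{proof}

\subsection{Bias, information and trace distance}

Minimizing $\tr\sigma Y$ over positive $Y$ with $ZYZ=Y^{-1}$ is a symmetric form of Alberti's variational formula~\cite{Alb83} for the fidelity of $\sigma$ and $Z\sigma Z$. We add a constraint on the spectrum of~$Y$, which makes $\tr\sigma Y$ stable in trace distance, and we determine the structure of the constrained optimum.

\begin{lemma}[two-type decomposition]\label{lem:ensemble}
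Let $Z$ be a reflection, $\sigma$ a state, and $0<q<1$. There is an operator $Y$ with $q\id\le Y\le q^{-1}\id$ and $-Y\le Z\le Y$ such that $\sigma$ is a mixture of unit vectors $v$, each of one of the following types:
\begin{enumerate}
\item[(I)] $\ev vY=|\ev vZ|$;
\item[(II)] $\ev vY=(1-u)q+u/q$ and $|\ev vZ|=2\sqrt{u(1-u)}$, for some $0\le u\le q^2/(1+q^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{The observable.} Let $\mathcal Y$ be the set of $Y\ge q\id$ with $ZYZ=Y^{-1}$. Its members satisfy $Y\le q^{-1}\id$, so $\mathcal Y$ is compact, and it contains~$\id$. Let $Y\in\mathcal Y$ minimize $\tr\sigma Y$. From $ZY^{1/2}Z=Y^{-1/2}$ we get
\begin{equation}\label{eq:YZY}
Y^{1/2}ZY^{1/2}=Z=Y^{-1/2}ZY^{-1/2}.
\end{equation}
Hence $Y\pm Z=Y^{1/2}(\id\pm Z)Y^{1/2}\ge0$.

Let $P$ project onto the kernel of $Y-q\id$, which may be zero. Then $P'=ZPZ$ projects onto the kernel of $Y-q^{-1}\id$, so $PP'=0$. Call a Hermitian operator $L$ \emph{odd} if $ZLZ=-L$. Put
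\[
E=P-P',\qquad\tau=Y^{1/2}\sigma Y^{1/2},\qquad\Gamma=\tfrac12(\tau-Z\tau Z).
\]
Both $E$ and $\Gamma$ are odd, and $\tr\tau L=\tr\Gamma L$ for every odd~$L$.

\textbf{Optimality.} We claim that
\begin{equation}\label{eq:firstorder}
\tr\Gamma L\ge0\quad\text{for every odd $L$ with $PLP\ge0$.}
\end{equation}
By adding a small positive multiple of $E$ and taking a limit, we may assume that $PLP$ is positive definite on the range of~$P$. The operators $Y_s=Y^{1/2}e^{sL}Y^{1/2}$ satisfy $ZY_sZ=Y_s^{-1}$. Since $e^{sL}\ge\id+sL$, we have $Y_s\ge q\id$ whenever $(\id-qY^{-1})+sL\ge0$. The first summand is positive semidefinite and its kernel is the range of~$P$, where the quadratic form of $L$ is positive definite. So the sum is positive semidefinite for small $s>0$, and then $Y_s\in\mathcal Y$. By minimality, the derivative of $\tr\sigma Y_s$ at $s=0$ is nonnegative. This derivative is $\tr\tau L$, which proves~\eqref{eq:firstorder}.

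The operator $\Gamma_0=\Gamma-P\Gamma P-P'\Gamma P'$ is odd and has $P\Gamma_0P=P'\Gamma_0P'=0$. Taking $L=-\Gamma_0$ in~\eqref{eq:firstorder} gives $\tr\Gamma_0^2=\tr\Gamma\Gamma_0\le0$, so $\Gamma_0=0$. Taking $L=\proj f-Z\proj fZ$, with $f$ in the range of~$P$, gives $\ev f\Gamma\ge0$. Thus $\Gamma$ is the orthogonal sum of $P\Gamma P\ge0$ and $P'\Gamma P'=-ZP\Gamma PZ\le0$. It follows that
\begin{equation}\label{eq:norm}
\tr\tau E=\tr\Gamma E=\norm\Gamma_1 .
\end{equation}

\textbf{The ensemble.} Let $F_\pm=\frac12(\id\pm Z)$. Then $\Gamma=F_+\tau F_-+F_-\tau F_+$, so $\norm\Gamma_1=2\norm{F_+\tau F_-}_1$. Apply Lemma~\ref{lem:FC} to $A=\tau^{1/2}F_+\tau^{1/2}$ and $B=\tau^{1/2}F_-\tau^{1/2}$. The polar decompositions of $F_\pm\tau^{1/2}$ show that $\norm{A^{1/2}B^{1/2}}_1=\norm{F_+\tau F_-}_1$. Put $g_y=\tau^{1/2}e_y$ and $g_y^\pm=F_\pm g_y$. Then $\tau=\sum_y\proj{g_y}$, and by~\eqref{eq:norm},
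\[
\sum_y2\norm{g_y^+}\norm{g_y^-}=\norm\Gamma_1=\sum_y\ev{g_y}E=\sum_y2\operatorname{Re}\langle g_y^-|E|g_y^+\rangle .
\]
As $\norm E\le1$, no term on the right exceeds the corresponding term on the left. Therefore
\begin{equation}\label{eq:CS}
\operatorname{Re}\langle g_y^-|E|g_y^+\rangle=\norm{g_y^+}\norm{g_y^-}\qquad\text{for every }y.
\end{equation}
The state $\sigma=Y^{-1/2}\tau Y^{-1/2}$ is a mixture of the normalizations of the nonzero vectors $Y^{-1/2}g_y$. Let $v$ be one of these unit vectors, coming from $g=g_y$.

If $g^+=0$ or $g^-=0$, then $\norm g^2=|\ev gZ|$. By~\eqref{eq:YZY}, this says that $v$ has type~(I).

Otherwise let $\hat g^\pm$ be the normalizations of $g^\pm$. Equality in~\eqref{eq:CS} forces $E\hat g^\pm=\hat g^\mp$. So $f=(\hat g^++\hat g^-)/\sqrt2$ satisfies $Ef=f$ and lies in the range of~$P$. Thus $f$ and $Zf$ are orthonormal eigenvectors of $Y$, with eigenvalues $q$ and $1/q$. The vector $g$ is proportional to $f+\theta Zf$, where
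\[
\theta=\frac{\norm{g^+}-\norm{g^-}}{\norm{g^+}+\norm{g^-}}\in(-1,1).
\]
Hence $v$ is proportional to $f+\theta qZf$. That is, $v=\sqrt{1-u}\,f\pm\sqrt u\,Zf$ with $u/(1-u)\le q^2$, and $v$ has type~(II).
\end{proof}

\begin{lemma}[one-bit inequality for trace distance]\label{lem:onebit}
Suppose that $\rho$ admits bias $\beta$ for a reflection~$Z$. Then for every state $\sigma$ and every $\mu>0$,
\[
J_Z(\sigma)\ge\mu\beta-a_\mu-\lambda_\mu\Delta(\rho,\sigma).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ensemble} with $q=q_\mu$. Every vector $v$ of the mixture satisfies
\[
\mu\ev vY\le a_\mu+\psi(\ev vZ).
\]
For type~(I) this is Lemma~\ref{lem:scalar}(a). For type~(II) the left side is $a_\mu+\lambda_\mu u$ with $u\le u_\mu$, and we use Lemma~\ref{lem:scalar}(d). Averaging, and using~\eqref{eq:pure} and the concavity of $J_Z$, we obtain $\mu\tr\sigma Y\le a_\mu+J_Z(\sigma)$.

On the other hand, $\pm Z\le Y$ gives $\beta=\tr Z(\rho^0-\rho^1)\le\tr\rho Y$. The spectrum of $Y$ lies in an interval of length $\lambda_\mu/\mu$, so $\mu\tr\rho Y\le\mu\tr\sigma Y+\lambda_\mu\Delta(\rho,\sigma)$. These three inequalities prove the lemma.
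\end{proof}

\subsection{Bias, information and relative entropy}\label{sec:relent}

\begin{lemma}[one-bit inequality for relative entropy]\label{lem:onebitD}
Let $0\le\delta<\frac12$. Suppose that $\rho$ admits bias $\beta\ge1-2\delta$ for a reflection~$Z$, and that $D(\rho\|\sigma)\le d$. Then
\[
J_Z(\sigma)>\frac{\ell e^{-\ell}}{16},\qquad\text{where}\quad\ell=\frac{d+18}{t(\delta)} .
\]
\end{lemma}

\begin{proof}
Assume that $J_Z(\sigma)\le\ell e^{-\ell}/16$. We construct a measurement that distinguishes $\rho$ from $\sigma$ too well. Note that $\ell\ge36$, and hence $4\ell^2\le e^{\ell/4}$.

\textbf{Two tests.} Put $\sigma'=Z\sigma Z$ and $\bar\sigma=\frac12(\sigma+\sigma')$. For $r\ge1$ let
\[
p(r)=1-\tr(\sigma'-r\sigma)_+=\min_T\bigl[\tr\sigma'(\id-T)+r\tr\sigma T\bigr]\ge0,
\]
where $T$ ranges over projectors. We have $\tr(\sigma-\gamma\bar\sigma)_+\le\max\{0,1-\gamma/2\}$ and $\tr(\bar\sigma-\gamma\sigma)_+=\frac12(1-p(2\gamma-1))$. Insert these in Lemma~\ref{lem:frenkel} and substitute $r=2\gamma-1$. This gives
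\[
D(\sigma\|\bar\sigma)\le\bigl(\ln2-\tfrac12\bigr)+\tfrac12-\int_1^\infty\frac{p(r)}{(r+1)^2}\,dr,
\qquad\text{so}\qquad J_Z(\sigma)\ge\int_1^\infty\frac{p(r)}{4r^2}\,dr .
\]
If $p(r)>re^{-\ell}$ held throughout $[1,e^{\ell/4}]$, the last integral would exceed $\ell e^{-\ell}/16$. So $p(r)\le re^{-\ell}$ for some $r$ in this interval. Let $T$ attain the minimum for this~$r$, and put $T'=\id-ZTZ$. Then
\begin{equation}\label{eq:tests}
\tr\sigma T\le e^{-\ell},\qquad\tr\sigma T'\le e^{-3\ell/4},\qquad\tr\rho(T+T')\ge1-\Delta(\rho,Z\rho Z)\ge2t(\delta),
\end{equation}
where the last step uses~\eqref{eq:disturb}.

\textbf{One measurement.} The projectors $T$ and $T'$ need not commute, so we combine them as follows. Let $A=(\id-T)T'(\id-T)$, let $Q$ be the spectral projector of $A$ for eigenvalues above $\ell^{-2}$, and let $N=\id-T-Q$. Then $\{T,Q,N\}$ is a projective measurement. Since $Q\le\ell^2A$, the triangle inequality for the Hilbert--Schmidt norm gives
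\[
\tr\sigma Q\le\ell^2\norm{T'(\id-T)\sigma^{1/2}}_2^2\le\ell^2\bigl(\sqrt{\tr\sigma T'}+\sqrt{\tr\sigma T}\bigr)^2\le4\ell^2e^{-3\ell/4}\le e^{-\ell/2}.
\]
Moreover $\norm{T'N}^2=\norm{NAN}\le\ell^{-2}$. From
\[
T'=(\id-N)T'(\id-N)+NT'+(\id-N)T'N
\]
we get $\tr\rho T'\le\tr\rho(T+Q)+2/\ell$. With~\eqref{eq:tests}, this yields $\tr\rho T+\frac12\tr\rho Q\ge t(\delta)-1/\ell$.

The entropy of three outcomes is at most $\ln3$ nats, so data processing gives
\[
D(\rho\|\sigma)\ge\ell\tr\rho T+\tfrac\ell2\tr\rho Q-\ln3\ge\ell\,t(\delta)-1-\ln3>d .
\]
This is a contradiction.
\end{proof}

\section{Main Theorems}

\subsection{Results}

Recall the quantity $m$ from~\eqref{eq:m} and the rate function $R$ from Definition~\ref{def:R}.

\begin{theorem}[exact rate]\label{thm:rate}
Let $0\le\delta,\varepsilon\le\frac12$, and write $R=R(\delta,\varepsilon)$.
\begin{enumerate}
\item[(a)] Every $n$-bit QPIR protocol that is $(1-\delta)$-correct and ultimately $(1-\varepsilon)$-private against a purified server satisfies
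\[
m\ge Rn-2\log n-4\qquad\text{and}\qquad m\ge R(\delta,2\varepsilon)\,n .
\]
\item[(b)] For every $\theta\in[0,\frac12]$ there is a two-message protocol without prior entanglement that is $(1-\delta)$-correct, is $(1-\varepsilon)$-private against every adversary, and has
\[
c_A\le(1-\theta)Rn+O(\log n),\qquad c_B\le\theta Rn+O(\log n).
\]
With prior entanglement, $c_A\le\frac12Rn+O(\log n)$ and $c_B=O(\log n)$ suffice.
\end{enumerate}
\end{theorem}

The two parts meet, and privacy against specious servers lies between the two notions used in them.

\begin{corollary}\label{cor:rate}
Fix $0\le\delta,\varepsilon\le\frac12$ and $\gamma\ge0$. The least communication of a $(1-\delta)$-correct QPIR protocol that is $(1-\varepsilon)$-private against $\gamma$-specious servers is $R(\delta,\varepsilon)n\pm O(\log n)$ without prior entanglement, and $\frac12R(\delta,\varepsilon)n\pm O(\log n)$ with it. In both cases it is $\Theta(n)$ if $\varepsilon<t(\delta)$, and $O(\log n)$ otherwise.
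\end{corollary}

The last sentence follows from Lemma~\ref{lem:dual}. Theorem~\ref{thm:rate} also settles how the communication can be divided. Without prior entanglement, and up to $O(\log n)$, the only constraints are $2c_A\ge Rn$ and $c_A+c_B\ge Rn$.

The second bound in part~(a) has no additive loss. Wherever~\eqref{eq:BB} applies, \eqref{eq:simple} gives $R(\delta,2\varepsilon)\ge1-h\bigl(\delta+\sqrt{2\varepsilon(1-2\varepsilon)}\bigr)$. So part~(a) implies~\eqref{eq:BB} for every~$n$, and it is strictly stronger when $\varepsilon>0$.

\begin{theorem}[mutual information]\label{thm:info}
Fix $0\le\delta<\frac12$, and write $t=t(\delta)$.
\begin{enumerate}
\item[(a)] Every $(1-\delta)$-correct $n$-bit QPIR protocol that leaks at most $b$ bits to a purified server satisfies
\[
m\ge\frac{e^{-18/t}}{16t}\cdot\frac{(b+1)\,n}{2^{b/t}} .
\]
\item[(b)] For $0\le b\le t\log n$ there is a $(1-\delta)$-correct two-message protocol without prior entanglement that leaks at most $b$ bits to every adversary and has communication $O\bigl((b+1)n/2^{b/t}\bigr)$. The implied constant depends only on~$\delta$.
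\end{enumerate}
\end{theorem}

Le Gall's protocol~\cite{Gall12} has $\delta=0$ and communication $O(\sqrt n)$. It was shown in~\cite{BB15} not to be private against specious servers. Parts~(a) of the two theorems, with $t(0)=\frac12$, quantify this.

\begin{corollary}
Against a purified server, a perfectly correct protocol with communication $O(\sqrt n)$ has privacy loss $\varepsilon\ge\frac12-O(n^{-1/2})$ and leaks at least $\frac14\log n-O(1)$ bits.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:rate}}

We use the notation of Section~\ref{sec:super}. To treat all indices at once, put
\[
\rho=\frac1n\sum_i\proj i\otimes\rho_i,\qquad Z=\sum_i\proj i\otimes Z_i,\qquad\hat\sigma=\frac{\id}n\otimes\sigma
\]
for any state $\sigma$ on~$\mathcal H$. These operators are block diagonal, so
\begin{equation}\label{eq:blocks}
J_Z(\hat\sigma)=\frac1n\sum_iJ_{Z_i}(\sigma),\qquad\Delta(\rho,\hat\sigma)=\frac1n\sum_i\Delta(\rho_i,\sigma).
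\end{equation}
The two outcomes of the client's final measurement split $\rho_i$ as $\rho_i^0+\rho_i^1$. Measuring $\mathcal R$ commutes with the protocol and selects a uniformly random classical database. So correctness gives $\tr Z_i(\rho_i^0-\rho_i^1)\ge1-2\delta$. Hence $\rho$ admits a bias $\beta\ge1-2\delta$ for~$Z$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
By Lemma~\ref{lem:onebit} and~\eqref{eq:blocks}, every state $\omega$ on $\mathcal H$ and every $\mu>0$ satisfy
\begin{equation}\label{eq:master}
\frac1{\ln2}\sum_iJ_{Z_i}(\omega)\ge n\,R_\mu\Bigl(\delta,\ \frac1n\sum_i\Delta(\rho_i,\omega)\Bigr).
\end{equation}
The simulator produces a single state $\sigma$ with $\Delta(\rho_i,\sigma)\le\varepsilon$ for all~$i$. In particular $\Delta(\rho_i,\bar\rho)\le2\varepsilon$. For $\omega=\bar\rho$, the left side of~\eqref{eq:master} is at most $m$ by Lemmas~\ref{lem:sum} and~\ref{lem:comm}. Lemma~\ref{lem:dual} then gives $m\ge R(\delta,2\varepsilon)n$.

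For the sharp bound we would like to take $\omega=\sigma$. However, $\sigma$ need not arise from a run of the protocol, so Lemma~\ref{lem:comm} does not apply to it. We first move it into a subspace in which every state obeys nearly the same bound.

\textbf{The subspace.} Take $M$ and $\Lambda$ from Lemma~\ref{lem:comm}, and let $M^+$ be the pseudoinverse of~$M$. Consider $W=(M^+)^\dagger\Lambda M^+\ge0$ as an operator on the range of~$M$, which is the support of~$\bar\rho$. Every $v$ in this range equals $MM^+v$, so
\[
\ev v{\Pi_x}\le2^{-n}\ev vW\quad\text{for all }x .
\]
Also $\tr\bar\rho W=\tr(M^+M\Lambda)\le2^m$, because $M^+M$ is a projector. Put $K=2n^22^m$. Let $G$ project onto the span of the eigenvectors of $W$ in the range of $M$ with eigenvalue at most~$K$. Then
\[
G\Pi_xG\le2^{-n}KG\qquad\text{and}\qquad\tr\bar\rho(\id-G)\le\frac1{2n^2},
\]
the latter by Markov's inequality. If a state $\omega$ is supported in the range of $G$, then $\omega^{1/2}\Pi_x\omega^{1/2}\le2^{-n}K\omega$. By Lemma~\ref{lem:sum}, the left side of~\eqref{eq:master} is then at most $\log K$.

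\textbf{Moving the simulated state.} Fix a state $\omega_0$ supported in the range of~$G$, and define the quantum operation
\[
\mathscr N(\xi)=G\xi G+\tr\bigl((\id-G)\xi\bigr)\,\omega_0 .
\]
Let $\nu_i=\tr\rho_i(\id-G)$. A purification of $\rho_i$ has squared fidelity at least $(1-\nu_i)^2$ with its image under $\mathscr N\otimes\mathrm{id}$. Hence $\Delta(\rho_i,\mathscr N(\rho_i))\le\sqrt{2\nu_i}$. By concavity of the square root, the average of these distances is at most $1/n$. Since $\mathscr N$ does not increase trace distance, the state $\omega=\mathscr N(\sigma)$ satisfies
\[
\frac1n\sum_i\Delta(\rho_i,\omega)\le\varepsilon+\frac1n .
\]
Now~\eqref{eq:master} and $\lambda_\mu\le2$ give
\[
m+2\log n+1\ge nR_\mu\bigl(\delta,\varepsilon+\tfrac1n\bigr)\ge nR_\mu(\delta,\varepsilon)-\frac2{\ln2}.
\]
As $1+2/\ln2<4$, Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
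Let $(w,\eta,u)$ attain the minimum in Definition~\ref{def:R}, and let $k=\lceil(1-w)n\rceil$.

\textbf{Query.} The client measures her input to obtain~$i$. She picks a uniformly random position~$r$, which determines the window of $k$ cyclically consecutive positions starting at~$r$. If $i$ lies in the window, she chooses \emph{code mode} with probability $(1-w)n/k$. In all other cases she chooses \emph{phase mode}. For every $i$, phase mode has probability exactly~$w$. She sends $r$ together with a phase query with empty mask. Its weight is $u$ in phase mode and $0$ in code mode. The query register has dimension $n+1$.

\textbf{Answer.} The server answers the phase query. It also sends the encoding of Lemma~\ref{lem:rac}, with error~$\eta$, of the bits in the window. We pad the encoding to a length between $Rn$ and $Rn+O(\log n)$.

\textbf{Correctness.} The client uses the encoding in code mode and the phase query in phase mode. For every $x$ and $i$, her error is at most $(1-w)\eta+w\,t(u)\le\delta$.

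\textbf{Privacy.} Her message is in a classical state $\xi_i$. It consists of a uniform $r$ and a set that is nonempty with probability~$wu$. Hence $\Delta(\xi_i,\xi)\le wu\le\varepsilon$, where $\xi$ consists of a uniform $r$ and the empty set. The simulator runs the adversary on~$\xi$. Conditioned on the measured index~$i$, the real message is in a product state with $\mathcal R$ and the adversary's registers. By convexity, the real and simulated views are therefore $\varepsilon$-close when the message arrives, for every input state. The adversary's operation cannot increase the distance, and the client sends nothing further.

\textbf{Dividing the cost.} The client may add $\lfloor\theta Rn\rfloor$ halves of EPR pairs to her message. They are maximally mixed and independent of the rest of the view, so privacy is unaffected. The server returns each of them carrying two bits of the encoding, by superdense coding~\cite{BW92}. This gives the stated $c_A$ and~$c_B$. With prior entanglement, take $\theta=\frac12$ and use pairs shared in advance.
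\end{proof}

\subsection{Proof of Theorem~\ref{thm:info}}

\begin{proof}[Proof of Theorem~\ref{thm:info}(a)]
Take $\rho$ and $Z$ as in the previous subsection, and $\sigma=\bar\rho$. Then $D(\rho\|\hat\sigma)$ is the mutual information between the index and the final view, in nats, so it is at most $b\ln2$. Put $\ell=(b\ln2+18)/t$. Lemmas~\ref{lem:sum}, \ref{lem:comm} and~\ref{lem:onebitD} give
\[
\frac{m\ln2}n\ge J_Z(\hat\sigma)>\frac{\ell e^{-\ell}}{16}\ge\frac{(b+1)\ln2}{16t}\,e^{-18/t}\,2^{-b/t}.\qedhere
\]
\end{proof}

The proof of Lemma~\ref{lem:sum} shows that $m$ can be replaced here by $n-H(X|\mathcal C)$. This is the information about a uniformly random database that a purified client gains by running on a superposition of indices. So, like the result of~\cite{JRS09}, the bound applies to the server's privacy loss as well as to its communication.

\begin{proof}[Proof of Theorem~\ref{thm:info}(b)]
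For $b\le2$ the server sends the whole database. Otherwise put $K=2^{(b-1)/t}$, so that $4\le K\le n$, and let $k=\lceil n/K\rceil-1$. Then $k\le n/4$ and $n/K\le k+1\le2n/K$. The client makes one phase query of weight~$t$, whose mask is a uniformly random $k$-element set not containing~$i$. Her error is $t(t(\delta))=\delta$.

With probability $1-t$ her message is a uniform $k$-set avoiding~$i$. With probability $t$ it is a uniform $(k+1)$-set containing~$i$. These families make up the fractions $(n-k)/n$ and $(k+1)/n$ of all sets of the respective size. For a uniform index, the message is uniform given its size. Its mutual information with the index is therefore
\[
(1-t)\log\frac n{n-k}+t\log\frac n{k+1}\le\log\frac43+t\log K\le b .
\]
By data processing, no adversary learns more. The query register has dimension
\[
\binom nk+\binom n{k+1}=\binom{n+1}{k+1}\le(2eK)^{2n/K}
\]
and is sent twice. So the communication is at most $(4n/K)\log(2eK)=O\bigl((b+1)n/2^{b/t}\bigr)$.
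\end{proof}

\section{Conclusion and Open Questions}

The communication rate of single-server QPIR is $R(\delta,\varepsilon)$, or half of this with prior entanglement. Extra rounds do not lower it. It is the same whether privacy is required against every server at every step, or against a purified server at the end. The quantity $t(\delta)$ marks the point at which the rate vanishes, and it also fixes the exponent of the trade-off for mutual information.

Two questions remain. Lemma~\ref{lem:ensemble} relies on database entries being bits. Is the mixture of encodings and phase queries still optimal over larger alphabets? Also, we have not optimized the constants in Theorem~\ref{thm:info}. What is the exact rate for a fixed number $b$ of leaked bits?

\end{document}
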